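\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\bN}{\mathbf N}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
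\newcommand{\cY}{\mathcal Y}
\newcommand{\sD}{\mathsf D}
\newcommand{\ft}{\mathfrak t}
\newcommand{\vk}{\varkappa}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Picard groups and crepant partial resolutions]
{Picard groups and crepant partial resolutions of Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Coulomb branch of the gauge theory of an arbitrary quiver,
with loops and multiple edges allowed. We show that a generic flavor coweight
defines a locally factorial terminalization, compute its Picard group and nef
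cone, and identify the modules of Braverman, Finkelberg and Nakajima with
sections of line bundles on it. We prove that every projective crepant partial
resolution comes from a flavor coweight, and determine when a projective
symplectic resolution exists.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected complex reductive group $G$ and a representation $\bN$.
Braverman, Finkelberg and Nakajima \cite{main} attach to these data the variety
of triples $\cR$, whose equivariant Borel--Moore homology $H_*^{G_\cO}(\cR)$ is
a commutative algebra under convolution. Its spectrum is the Coulomb branch
$\cM_C$.

Let a torus $G_F$, the flavor group, act on $\bN$ commuting with $G$, and put
$\tilde G=G\times G_F$. The variety of triples $\tilde\cR$ of $(\tilde G,\bN)$
breaks into pieces $\tilde\cR^\chi$ indexed by coweights of $G_F$, and
convolution gives maps
\begin{equation}\label{eq:mult}
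 H_*^{G_\cO}(\tilde\cR^\chi)\otimes H_*^{G_\cO}(\tilde\cR^{\chi'})
 \longrightarrow H_*^{G_\cO}(\tilde\cR^{\chi+\chi'}).
\end{equation}
Each coweight $\vk$ thus yields a variety
$\cM_C^\vk=\Proj\bigoplus_{n\ge0}H_*^{G_\cO}(\tilde\cR^{n\vk})$, projective and
birational over $\cM_C$.

For framed quivers of type $ADE$ and affine type $A$, the main theorems of
\cite{line} recognize $\cM_C^\vk$ as a convolution diagram or a bow variety, and
$H_*^{G_\cO}(\tilde\cR^\vk)$ as the sections of a line bundle. The proofs are
comparisons with a variety known in advance, and a general quiver has no such
model. For quivers without loops or multiple edges, Weekes \cite{Wsing} proved
that $\cM_C^\vk$ is normal, and terminal for generic $\vk$. He expressed the
expectation that it is then also $\QQ$-factorial. Bellamy \cite{Bel} showed that
every $\cM_C$ has symplectic singularities. Webster \cite{Web} has recently
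described $\cM_C$ through blowups of toric compactifications, and reduced the
classification of its symplectic leaves to that of zero-dimensional leaves.

In this paper we determine all line bundles on the generic $\cM_C^\vk$ and all
projective crepant partial resolutions of $\cM_C$, for every finite quiver
$Q=(Q_0,Q_1)$ and every dimension vector $\bv$. We do not assume that $\cM_C$ is
conical. We take
\[
 G=\prod_{i\in Q_0}\GL(\bv_i),\qquad
 \bN=\bigoplus_{e\colon i\to j}\Hom(\CC^{\bv_i},\CC^{\bv_j}),\qquad
 G_F=(\CC^\times)^{Q_1},
\]
where $G_F$ scales the summands. Framings are included by
Remark~\ref{rem:framed}.

We discard vertices with $\bv_i=0$ and loops at vertices with $\bv_i=1$, as they
do not affect $\cM_C^\vk$. Reversing an arrow $e$ only changes the sign of
$\vk_e$ \cite[\S6(viii)]{main}. So we may order $Q_0$ and let every arrow other
than a loop go from the smaller vertex to the larger. We number each class of
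parallel arrows as $e_1,\dots,e_k$, the loops at a vertex forming one class. A
coweight $\chi\in\ZZ^{Q_1}$ is \emph{dominant} if
$\chi_{e_1}\ge\dots\ge\chi_{e_k}$ for each class and $\chi_e\ge0$ for each loop.
Any coweight becomes dominant after reversing loops and renumbering.

A closed walk $i_0,i_1,\dots,i_n=i_0$ along edges of $Q$ is \emph{$\bv$-bounded}
if each vertex $i$ occurs at most $\bv_i$ times among $i_1,\dots,i_n$. Its
\emph{class} in $\ZZ^{Q_1}$ is the sum of its edges, with a minus sign for those
run backwards. Let $\Phi$ be the finite set of nonzero classes of $\bv$-bounded
closed walks. The hyperplanes $c^\perp$, $c\in\Phi$, divide $\RR^{Q_1}$ into
relatively open \emph{faces}. The open faces are \emph{chambers}, and a coweight
in a chamber is \emph{generic}. Walks of length at most $2$ show that the
dominant cone is a union of faces. We have
$H^1(Q,\ZZ)=\ZZ^{Q_1}/\partial\ZZ^{Q_0}$, where
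$(\partial\eta)_e=\eta_j-\eta_i$ for $e\colon i\to j$.

Finally, let $Q^\ab$ be the universal abelian covering. It has vertex set
$Q_0\times\ZZ^{Q_1}$ and arrows $(i,b)\to(j,b-e)$ for $e\colon i\to j$. A
dimension vector on a covering of $Q$ is \emph{$\bv$-bounded} if its entries over
$i$ add up to at most $\bv_i$, for every $i$. Consider the condition
\begin{equation}\label{eq:star}
 \begin{minipage}{.82\linewidth}
 $Q^\ab$ has no subgraph of affine type $A$, $D$ or $E$ whose minimal positive
 imaginary root $\delta$ is $\bv$-bounded.
 \end{minipage}
\end{equation}

\begin{Theorem}\label{thm:main}
Let $\vk$ be a dominant coweight in a chamber $C$, and put $Y=\cM_C^\vk$.
\begin{enumerate}
\item For dominant $\chi,\chi'$, the map \eqref{eq:mult} is surjective if and
only if $\langle\chi,c\rangle\langle\chi',c\rangle\ge0$ for all $c\in\Phi$.
\item $Y$ is locally factorial, terminal, and crepant over $\cM_C$. There is an
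isomorphism $H^1(Q,\ZZ)\cong\Pic Y$, $\chi\mapsto\cL_\chi$. For all dominant
$\chi$ we have $\Gamma(Y,\cL_\chi)\cong H_*^{G_\cO}(\tilde\cR^\chi)$, compatibly
with multiplication.
\item $\cL_\chi$ is nef over $\cM_C$ if and only if $\chi\in\overline C$. It is
then globally generated and has no higher cohomology.
\item The assignment $\chi\mapsto\cM_C^\chi$ induces a bijection between faces in
the dominant cone and projective crepant partial resolutions of $\cM_C$, up to
isomorphism over $\cM_C$.
\item $\cM_C$ has a projective symplectic resolution if and only if $Y$ is
smooth, if and only if \eqref{eq:star} holds, if and only if the origin is the
only $G_F$-fixed point of the Higgs branch.
\end{enumerate}
\end{Theorem}

Part (b) extends the identification of modules with sections in \cite{line} to
all quivers, and confirms the expectation of Weekes. Part (a) was proved in
\cite[Lemma~2.1]{line} for the framed $A_1$ quiver with $\bv=1$. The relation
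between resolutions and fixed points in (e) is a prediction of symplectic duality
(see \cite{BDGH}). For conical varieties Namikawa \cite{Nbir} showed that the
ample cones of crepant resolutions are cut out by some hyperplane arrangement,
and here $\Phi$ gives the arrangement explicitly. Counterparts of (d) and (e) for
Higgs branches are in \cite{BCS,BS}. We do not give a moduli interpretation of
$Y$, and we do not consider nonprojective resolutions.

In \S\ref{sec:mult} we regard the modules as fractional ideals and prove (a) by
looking at leading terms. In \S\ref{sec:line} we compute two local models and
deduce the Picard group, the sections and the nef cone. In \S\ref{sec:sing} we
compare $Y$ with a deformation of $\cM_C$, which shows that $Y$ is terminal and
decides when it is smooth. In \S\ref{sec:crep} we prove (d) and (e) and give
examples.

\begin{Remark}\label{rem:framed}
Given a framing $\bw$, add a vertex $\infty$ of dimension $1$ and $\bw_i$ arrows
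$\infty\to i$, as in \cite{CB}. The new gauge group is the old one times the
scalar matrices, which act trivially. Hence each $\cM_C^\chi$ is multiplied by
$\CC\times\CC^\times$, each module is tensored with $\CC[\CC\times\CC^\times]$,
and the Higgs branch is unchanged. Theorem~\ref{thm:main} for the enlarged quiver
therefore gives the same statements for the framed theory. For (d), multiply a
given partial resolution by $\CC\times\CC^\times$, apply the theorem, and
restrict to a point of this factor.
\end{Remark}

\subsection*{Notation}
We write $X=\cM_C$, or $\cM_C(Q,\bv)$ when the quiver varies, and
$|\bv|=\sum\bv_i$. The coordinate vectors of $\ZZ^{Q_0}$ are $\epsilon_i$. The
Tits form of a quiver is
$q(\gamma)=\sum_i\gamma_i^2-\sum_{i\to j}\gamma_i\gamma_j$, and $(\ ,\ )$ is the
symmetric bilinear form with $(\gamma,\gamma)=2q(\gamma)$. A projective crepant
partial resolution is a projective birational morphism $\pi\colon Y'\to X$ with
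$Y'$ normal and $K_{Y'}=\pi^*K_X$.

\section{Multiplication morphism}\label{sec:mult}

The first two subsections do not use our normalization of $(Q,\bv)$. We will
apply them also to smaller dimension vectors and to coverings of $Q$.

\subsection{Leading terms}\label{sub:lead}
Let $T\subset G$ be the diagonal torus and $W$ the Weyl group. The space
$\tilde\ft=\ft\oplus\Lie G_F$ has coordinates $w_{i,r}$ ($1\le r\le\bv_i$) and
$m_e$. An arrow $e\colon i\to j$ contributes the weights $w_{j,s}-w_{i,r}+m_e$ to
$\bN$. These weights and the roots of $G$ are the \emph{generalized roots}.

We recall some facts from \cite[\S\S3, 5, 6]{main}. The Poisson algebra
$\tilde\cA=H_*^{\tilde G_\cO}(\tilde\cR)$ is finitely generated, and its quotient
by the $m_e$ is $\bigoplus_\chi H_*^{G_\cO}(\tilde\cR^\chi)$. Put
$\cB=H_*^{G_\cO}(\Gr_G)$. There are Poisson embeddings
\[
 \tilde\cA\xrightarrow{\ \mathbf z^*\ }\cB[m_e,\zeta_e^{\pm1}]
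 \xrightarrow{\ \iota_*^{-1}\ }
 \CC(\tilde\ft)[u_{i,r}^{\pm1},\zeta_e^{\pm1}]^W ,
\]
which become isomorphisms over $\CC(\tilde\ft)^W$. Here
$\{w_{i,r},u_{i,r}\}=u_{i,r}$, $\{m_e,\zeta_e\}=\zeta_e$, and all other pairs of
coordinates commute. Write $\tilde\cA=\bigoplus_\chi\tilde I_\chi\zeta^\chi$ with
$\tilde I_\chi\subset\cB[m_e]$. Each $\tilde I_\chi$ is finitely generated over
$\tilde I_0$ and free over $\CC[\tilde\ft]^W$. It is graded by
$\deg u_{i,r}=\epsilon_i$, that is, the torus $\TT=(\CC^\times)^{Q_0}$ acts on
it.

Order the monomials $u^\lambda$ lexicographically. The highest term of a nonzero
element is its \emph{leading term}, and the corresponding $\lambda$ is its
\emph{exponent}. Exponents of $W$-invariant elements are dominant coweights of
$G$. The dominant coweights of a fixed degree are well ordered, so we can argue
by induction on the exponent of a homogeneous element. Put
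\[
 [\lambda]=u^\lambda\prod_{\alpha>0}\alpha^{-\alpha(\lambda)},\qquad
 \Eu(\lambda,\chi)=\prod_\phi\phi^{\max(0,-\phi(\lambda,\chi))},
\]
where $\alpha$ runs over the positive roots and $\phi$ over the weights of $\bN$,
with multiplicity. The filtration of $\tilde\cA$ by Schubert varieties has
subquotients $\CC[\tilde\ft]^{W_\lambda}$, and the fixed point formula computes
their images \cite[\S6(i), Propositions~6.2 and~6.6]{main}. The result is that
the leading terms of elements of $\tilde I_\chi$ are exactly
\begin{equation}\label{eq:lead}
 g\,\Eu(\lambda,\chi)[\lambda],\qquad
 \lambda\text{ dominant},\quad 0\ne g\in\CC[\tilde\ft]^{W_\lambda}.
\end{equation}
If $\lambda$ is minuscule or central, the sum of the $W/W_\lambda$-translates of
\eqref{eq:lead} lies in $\tilde I_\chi$. We call it a \emph{minuscule element}.
In particular, viewing $\eta\in\ZZ^{Q_0}$ as a central coweight, we have
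$u^{\mp\eta}\in\tilde I_{\pm\partial\eta}$. Hence
\begin{equation}\label{eq:shift}
 \tilde I_{\chi+\partial\eta}=u^{-\eta}\tilde I_\chi .
\end{equation}

For dominant $\chi$ let $I_\chi\subset\cB$ be the image of $\tilde I_\chi$ under
$m=0$. As $\chi_e\ge0$ for loops, $\Eu(\lambda,\chi)$ stays nonzero at $m=0$. So
a $\CC[m]$-basis of $\tilde I_\chi$ chosen according to \eqref{eq:lead} stays
linearly independent. Thus $I_\chi\cong H_*^{G_\cO}(\tilde\cR^\chi)$ is a
fractional ideal on $X=\Spec I_0$, its leading terms are given by \eqref{eq:lead}
with $m=0$, and \eqref{eq:mult} is multiplication in $\cB$.

\begin{Lemma}\label{lem:prod}
Let $\nu=\lambda+\lambda'$ be dominant, and suppose that
$\phi(\lambda,\chi)\phi(\lambda',\chi')\ge0$ for all generalized roots $\phi$.
Then every leading term of $\tilde I_{\chi+\chi'}$ with exponent $\nu$ is the
leading term of a sum of products $ff'$, where $f\in\tilde I_\chi$ and
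$f'\in\tilde I_{\chi'}$ are homogeneous with exponents $\lambda$ and $\lambda'$.
\end{Lemma}

\begin{proof}
By the assumption, $\lambda$ and $\lambda'$ are dominant and
$\Eu(\lambda,\chi)\Eu(\lambda',\chi')=\Eu(\nu,\chi+\chi')$. The ring
$\CC[\ft]^{W_\nu}$ is generated by the power sums $w_{i,1}^n+\dots+w_{i,r}^n$
with $r=\bv_i$ or $\nu_{i,r}>\nu_{i,r+1}$. Each of these is invariant under
$W_\lambda$ or under $W_{\lambda'}$. Now use \eqref{eq:lead}.
\end{proof}

A dominant coweight with least entry $n_0$ is the sum of the constant coweight
$n_0$ and the indicator vectors of the sets $\{(i,r):\nu_{i,r}\ge n\}$, $n>n_0$.
Applying Lemma~\ref{lem:prod} to this sum recovers the known fact \cite{Wgen}
that
\begin{equation}\label{eq:gen}
 \begin{minipage}{.82\linewidth}
 $\tilde I_0$ is generated by $\CC[\tilde\ft]^W$, by $d^{\pm1}$ where
 $d=\prod u_{i,r}$, and by minuscule elements of degrees strictly between $0$ and
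 $\bv$.
 \end{minipage}
\end{equation}

Let $\cX=\Spec\tilde I_0$. We call a point of $\cX$ \emph{neutral} if all
homogeneous functions of degree outside $\ZZ\bv$ vanish at it. The next lemma
replaces a contracting $\CC^\times$-action, which need not exist.

\begin{Lemma}\label{lem:spec}
Let $Z\subset\cX$ be closed and $\TT$-stable, and let $p\in\tilde\ft$. If $Z$ has
a neutral point over $\sigma p$ for every $\sigma\in\CC^\times$, then it has a
point over $0\in\tilde\ft/W$.
\end{Lemma}

\begin{proof}
By \eqref{eq:gen}, the neutral points of $Z$ form a closed subset of
$\tilde\ft/W\times\CC^\times$, the last coordinate being $d$. As $\TT$ acts
trivially on the first factor and transitively on the second, this subset is
$Z_0\times\CC^\times$ with $Z_0$ closed. Let $\sigma$ tend to $0$.
\end{proof}

\subsection{Factorization}\label{sub:fact}
For $m\in\Lie G_F$, let $Q^m$ be the covering of $Q$ with vertex set
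$Q_0\times\CC$ and arrows $(i,b)\to(j,b-m_e)$ for $e\colon i\to j$. A point
$p=(t,m)\in\tilde\ft$ defines a dimension vector
$\bv^p_{(i,b)}=\#\{r:w_{i,r}(t)=b\}$. The \emph{local theory} $(Z_G(t),\bN^p)$ is
the gauge theory of $(Q^m,\bv^p)$, still with flavor group $G_F$. Its generalized
roots are those that vanish at $p$. We denote its modules by $\tilde I^p_\chi$.

We use the localization theorem in the following form
(\cite[\S\S5, 6(v)]{main} and \cite[\S2]{Wsing}, applied to $\tilde G$). The
point $p$ has an affine open neighborhood $U\subset\tilde\ft/W_t$, \'etale over
$\tilde\ft/W$, on which no further generalized root vanishes, such that for all
$\chi$
\begin{equation}\label{eq:loc}
 \CC[U]\otimes_{\CC[\tilde\ft]^W}\tilde I_\chi=
 \CC[U]\otimes_{\CC[\tilde\ft]^{W_t}}\tilde I^p_\chi
 \qquad\text{inside }\CC(\tilde\ft)[u_{i,r}^{\pm1}].
\end{equation}
The grading of the local theory refines the original one, and $\bv^p$ projects to
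$\bv$. Hence a neutral point of the local theory over $p$ maps to a neutral point
of $\cX$.

As a special case, let $\bv'\le\bv$ and $m=0$. Let $\bv'_i$ of the coordinates
$w_{i,r}(t)$ be zero for each $i$, and all remaining coordinates be distinct and
nonzero. The local theory is the product of the theory $(Q,\bv')$ and a torus
acting trivially. Its additional trivial summands come from loops and do not
contribute to $\Eu(\lambda,\chi)$ for dominant $\chi$. So, up to a smooth factor
and an \'etale base change, $\cM_C^\chi$ and $I_\chi$ for $\bv$ near the fiber
over $t$ agree with those for $\bv'$ near the fiber over $0$. We refer to this as
\emph{factorization}.

\subsection{Surjectivity}
We say that $c\in\ZZ^{Q_1}$ \emph{separates} $\chi$ and $\chi'$ if
$\langle\chi,c\rangle\langle\chi',c\rangle<0$. Up to sign, a closed walk of
length at most $2$ has class $0$, or $e-e'$ for parallel arrows, or $e$ or $e+e'$
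for loops. Such a class never separates two dominant coweights.

\begin{Theorem}\label{thm:mult}
For dominant $\chi,\chi'$ we have $I_\chi I_{\chi'}=I_{\chi+\chi'}$ if and only
if no $c\in\Phi$ separates $\chi$ and $\chi'$. In that case also
$\tilde I_\chi\tilde I_{\chi'}=\tilde I_{\chi+\chi'}$.
\end{Theorem}

\begin{proof}
Suppose that no $c\in\Phi$ separates them. By induction on the exponent, it is
enough to decompose each dominant $\nu$ as in Lemma~\ref{lem:prod}. Thus we need
an integral $\lambda$ with
\begin{equation}\label{eq:ineq}
 \varepsilon\phi(\lambda,\chi)\le\max(0,\varepsilon\phi(\nu,\chi+\chi'))
\end{equation}
for all generalized roots $\phi$ and signs $\varepsilon$. Each inequality bounds
a difference of two entries of $\lambda$ by an integer. Regard it as an arrow
between two indices $(i,r)$, with this integer as its length. The system has an
integral solution if every oriented cycle without repeated vertices has
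nonnegative length: take for $\lambda_{i,r}$ the least length of a path ending at
$(i,r)$.

Dropping the steps given by roots, such a cycle projects to a $\bv$-bounded
closed walk, possibly empty. Let $c$ be its class. The length of the cycle is
\[
 \sum\max(0,\varepsilon\phi(\nu,\chi+\chi'))-\langle\chi,c\rangle
 \ \ge\ \max(0,\langle\chi+\chi',c\rangle)-\langle\chi,c\rangle\ \ge\ 0,
\]
since $c$ does not separate. This proves both equalities.

Conversely, choose a shortest $\bv$-bounded closed walk whose class $c$ separates
$\chi$ and $\chi'$. Its length $n$ is at least $3$. Choose $m$ such that the
integral vectors orthogonal to $m$ are exactly those in $\QQ c$. The walk lifts
to a closed walk in $Q^m$. We claim that the full subquiver on the vertices of
the lift is an $n$-gon. Every closed walk in $Q^m$ has class in $\QQ c$, so its
class separates if it is nonzero. A repeated vertex, or an edge between
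nonconsecutive vertices, would write $c$ as the sum of the classes of two shorter
closed walks in $Q^m$ with $\bv$-bounded projections. A loop or a double edge
would give a walk of length at most $2$ with nonzero class. All of these
contradict minimality, and the claim follows.

By factorization we may replace each $\bv_i$ by the number of visits of the walk
to $i$, provided we show that the support of $I_{\chi+\chi'}/I_\chi I_{\chi'}$
meets the fiber over $0$. The vertices of the $n$-gon now define a point
$p=(t,m)$. For $\sigma\ne0$ the local theory at $\sigma p$ is abelian with $n$
weights. Multiplying them by signs, we get $\psi_1,\dots,\psi_n$ with
$\sum_a\psi_a(\lambda,\chi)=\langle\chi,c\rangle$ identically. The local modules
have bases $r^{\lambda,\chi}=\Eu(\lambda,\chi)u^\lambda$ over $\CC[\tilde\ft]$,
with $\Eu$ taken in the local theory.

Reversing the walk and exchanging $\chi,\chi'$ if necessary, we have
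$\langle\chi+\chi',c\rangle\ge0>\langle\chi',c\rangle$. Choose $\nu$ with
$\psi_a(\nu,\chi+\chi')\ge0$ for all $a$. Consider the products
\[
 r^{\nu-\lambda,\chi}\,r^{\lambda,\chi'}\quad(\lambda\text{ arbitrary}),\qquad
 r^{\nu-\lambda,\chi+\chi'}\,r^{\lambda,0}\quad(\lambda\text{ not constant}).
\]
In each of them some $\psi_a$ is negative on the index of the second factor,
hence positive on that of the first. So the product is a multiple of
$\psi_a r^{\nu,\chi+\chi'}$. Therefore evaluating the coefficient of
$r^{\nu,\chi+\chi'}$ at $\sigma p$ defines a nonzero functional on the cokernel
of the local multiplication map. It kills the multiples of the maximal ideal of
$\sigma p$ and of all $r^{\lambda,0}$ with $\lambda$ not constant.

By \eqref{eq:loc}, the support of
$\tilde I_{\chi+\chi'}/\tilde I_\chi\tilde I_{\chi'}$ has a neutral point over
$\sigma p$. By Lemma~\ref{lem:spec} it has a point over $0$. By Nakayama's lemma
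this point is also in the support of the reduction modulo the $m_e$, which is
$I_{\chi+\chi'}/I_\chi I_{\chi'}$.
\end{proof}

\begin{Corollary}\label{cor:blow}
For dominant $\chi$, the variety $\cM_C^\chi$ is the blowup of $X$ in $I_\chi$.
If $\chi'$ lies in the closure of the face of $\chi$, then $I_{\chi'}\cO$ is
invertible on $\cM_C^\chi$, so there is a morphism $\cM_C^\chi\to\cM_C^{\chi'}$
over $X$.
\end{Corollary}

\begin{proof}
We have $I_{n\chi}=I_\chi^n$. For large $n$ the coweight $n\chi-\chi'$ lies in
the face of $\chi$, so $I_{\chi'}I_{n\chi-\chi'}=I_\chi^n$. A factor of an
invertible fractional ideal is invertible.
\end{proof}

\subsection{Normality}

\begin{Proposition}\label{prop:normal}
Let $\chi$ be dominant.
\begin{enumerate}
\item The Rees algebra $R=\bigoplus_{n\ge0}I_{n\chi}\zeta^n$ is normal. In
particular, $I_\chi$ is integrally closed.
\item $\cM_C^\chi$ is flat over $\ft/W$, has symplectic singularities, and is
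crepant over $X$.
\item If all $\chi_e>0$, then $1\in I_\chi$, and the open subset of $\cM_C^\chi$
where $1$ generates $I_\chi\cO$ is $\Spec\cB$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) As $\cB$ is normal, the normalization $R'$ is a graded subring of
$\cB[\zeta]$. Take a nonzero homogeneous $h\zeta^j$ with $h\zeta^jR'\subset R$,
and a homogeneous $f\zeta^k\in R'$. Let $h_\mu[\mu]$ and $f_\lambda[\lambda]$ be
the leading terms of $h$ and $f$. By \eqref{eq:lead},
$\Eu(\mu+n\lambda,(j+nk)\chi)$ divides $h_\mu f_\lambda^n$ for all $n$. The
multiplicity of a linear form in this Euler factor differs by a bounded amount
from $n$ times its multiplicity in $\Eu(\lambda,k\chi)$. Hence
$\Eu(\lambda,k\chi)$ divides $f_\lambda$. We can therefore lower the exponent of
$f$ by subtracting an element of $I_{k\chi}$, and induction gives
$f\in I_{k\chi}$.

(b) Flatness holds because $R$ is free over $\CC[\ft]^W$. On the charts of
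$\Proj\bigoplus\tilde I_{n\chi}$ the Poisson bracket is $\CC[m]$-linear, so
$\cM_C^\chi$ is Poisson, compatibly with $X$. The variety $X$ has symplectic
singularities \cite{Bel}. Thus its symplectic form is regular on any resolution
of $\cM_C^\chi$, and in particular on the smooth locus. There the form and the
Poisson bivector are inverse to each other generically, hence everywhere. This
gives the remaining two assertions.

(c) We have $\Eu(0,\chi)=1$, so $1\in I_\chi$, and the chart has coordinate ring
$\bigcup_nI_{n\chi}$. For each $\lambda$ we have $\Eu(\lambda,n\chi)=1$ when $n$
is large. By induction on the exponent, the union is $\cB$.
\end{proof}

The use of $\Spec\cB$ as a chart goes back to Teleman \cite{Tel}. This variety is
a product of open zastava spaces of type $A_1$ \cite[Theorem~3.1]{blowup}. The
$i$-th factor consists of coprime pairs of polynomials $(A_i,B_i)$, where
$A_i(z)=\prod_r(z-w_{i,r})$, $\deg B_i<\bv_i$ and $B_i(w_{i,r})=u_{i,r}$. So
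$\Spec\cB$ is the complement in an affine space of the zero sets of the
irreducible resultants $\prod_ru_{i,r}$. Hence
\begin{equation}\label{eq:units}
 \Cl(\Spec\cB)=0,\qquad \cB^\times=\CC^\times\cdot\{u^\eta:\eta\in\ZZ^{Q_0}\}.
\end{equation}

\section{Line bundles on the partial resolution}\label{sec:line}

Fix a dominant $\vk$ in a chamber $C$ and put $Y=\cM_C^\vk$. The inequalities
defining dominance are strict for $\vk$. By \eqref{eq:shift} and our choice of
orientation, we may assume that all $\vk_e>0$.

Let $\ft^\bullet\subset\ft$ consist of the points on at most one generalized root
hyperplane. Let $X^\bullet$ and $Y^\bullet$ be the preimages of $\ft^\bullet/W$.
By flatness, $Y\setminus Y^\bullet$ has codimension at least $2$. For the $j$-th
arrow $e=e_j$ of a parallel class, let $\omega_e$ be the coweight equal to $1$ on
$e_1,\dots,e_j$ and $0$ on all other arrows. The $\omega_e$ are dominant and form
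a basis of $\ZZ^{Q_1}$.

\subsection{Local models}\label{sub:models}
Away from the hyperplanes, $Y$ agrees with $\Spec\cB$ by \eqref{eq:loc}. A point
of $\ft^\bullet$ on a hyperplane has one of the following two local theories. We
omit the smooth factor given by the remaining coordinates.

(A) The hyperplane is $x=w_{j,s}-w_{i,r}=0$, where $i\ne j$ and there are $k\ge1$
arrows $i\to j$. Put $\xi=x$, $u=u_{j,s}$ and $z_l=x^lu^{-1}$. The local Coulomb
branch is
\[
 X_k=\Spec\CC[\xi,u,z_k],\qquad uz_k=\xi^k .
\]
For $0\le l<k$, let $J_l$ be the fractional ideal $(1,z_l)$.

(D) The hyperplane is $x=w_{i,1}-w_{i,2}=0$, and there are $k\ge0$ loops at $i$.
Put $\xi=x^2$, $\Delta=u_{i,1}u_{i,2}$ and $z_l=x^l(u_{i,1}+(-1)^lu_{i,2})$, so
that $z_{l+2}=\xi z_l$. By \eqref{eq:gen}, the local Coulomb branch is
\[
 X_k=\Spec\CC[\Delta^{\pm1},\xi,z_k,z_{k-1}],\qquad
 z_k^2-\xi z_{k-1}^2=4(-\xi)^k\Delta .
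\]
For $0\le l<k$, let $J_l$ be the fractional ideal $(1,z_l,z_{l-1})$.

In both cases let $e_1,\dots,e_k$ be the arrows in question. The local module for
$\omega_{e_j}$ is $J_{k-j}$. Indeed, each dominant $\nu$ decomposes as in
Lemma~\ref{lem:prod} for the pair $(\omega_{e_j},0)$, with $\lambda$ equal to $0$
or to the exponent of the $z_l$. The minuscule elements with these two exponents
are the combinations of the listed generators of $J_{k-j}$. All cycles in the
system \eqref{eq:ineq} for the local theory have at most two steps. So the first
half of the proof of Theorem~\ref{thm:mult} shows that the local module for a
dominant $\chi$ is
\begin{equation}\label{eq:local}
 \prod_{j=1}^kJ_{k-j}^{\,\chi_{e_j}-\chi_{e_{j+1}}},\qquad\chi_{e_{k+1}}:=0 .
\end{equation}
In case (A) the last power may be negative. There $J_0=(u^{-1})$, and we use
\eqref{eq:shift}. In particular the local model of $Y$ is the blowup $Y_k$ of
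$X_k$ in $J_0\cdots J_{k-1}$.

\begin{Lemma}\label{lem:model}
\leavevmode
\begin{enumerate}
\item $Y_k$ is the disjoint union of the open subset $X_0$ and irreducible
locally closed hypersurfaces $D_1,\dots,D_k$ lying over $\xi=0$.
\item The section $1$ of $J_{l'}\cO$ does not vanish on $D_l$ if $l\le l'$, and
vanishes there to order one if $l=l'+1$.
\item For $1\le l<k$, and also for $l=0<k$ in case \textup{(D)}, some divisor of
$Y_k$ is swept out by complete curves on which $J_{l'}\cO$ has degree
$\delta_{l,l'}$ for all $l'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On $X_l$ the ideals $J_{l'}$ with $l'\ge l$ are generated by $1$, and
$J_{l-1}=(1,z_l/\xi)$. The blowup of $X_l$ in $J_{l-1}$ has two charts. The first
is $X_{l-1}$. The second is obtained by adjoining $\tau=\xi/z_l$, and the
complement of the first is $D_l=\{\tau=0\}$.

In case (A) the second chart is the plane with coordinates $\tau,z_l$. For $l'<l$
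we have $1/z_{l'}=\tau^{l-l'}z_l^{l-l'-1}$.

In case (D) the second chart is the hypersurface
\[
 z_l=\tau z_{l-1}^2+4(-\tau)^lz_l^{l-1}\Delta ,
\]
which is irreducible because its equation is linear in $\Delta$ with coprime
coefficients. Along $D_l=\{\tau=z_l=0\}$ it is smooth, with local coordinates
$\tau,z_{l-1},\Delta$. We have $1/z_{l-2}=\tau$ and
$z_{l-1}/z_{l-2}=\tau z_{l-1}$. If $l\ge2$, the equation shows that
$z_l/z_{l-1}$ is $\tau z_{l-1}$ times a unit near $D_l$. All ratios $z_a/z_{a-1}$
are equal to one of these two.

So in both cases, for $l'<l$, the last listed generator generates $J_{l'}$ near
$D_l$, and the ratios of the other generators to it vanish on $D_l$. Blowing up
$J_0,\dots,J_{l-2}$ therefore changes nothing near $D_l$, and
$Y_l=Y_{l-1}\sqcup D_l$. This gives (a). As $J_{l-1}$ is generated by $1/\tau$
near $D_l$, it also gives (b).

For (c) with $l\ge1$, take the line $D_l$ with coordinate $z_l$ in case (A), and
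the lines $\{\Delta=\mathrm{const}\}\subset D_l$ with coordinate $z_{l-1}$ in case
(D). For $l=0$ in case (D), take the lines
$\{\xi=0,\ z_0=\mathrm{const}\}\subset X_0$ with coordinate $z_{-1}$. Since
$l<k$, the coordinates of $X_k$ are constant on each line, so its closure is
complete. The generators of $J_{l'}$ define a morphism from $Y_k$ to a projective
space, and $J_{l'}\cO$ is the pullback of $\cO(1)$. This morphism is constant on
our line if $l'\ne l$, and embeds it linearly if $l'=l$.
\end{proof}

\subsection{Picard group}
By \eqref{eq:local}, the sheaf $I_{\omega_e}\cO$ is invertible on $Y^\bullet$.
Let $\sD_{\omega_e}$ be the closure in $Y$ of the zero divisor of its section
$1$. Define Weil divisors $\sD_\chi$ for all $\chi\in\ZZ^{Q_1}$ by linearity, and
put $\cL_\chi=\cO_Y(\sD_\chi)$, a subsheaf of the constant sheaf $\CC(X)$. Again
by \eqref{eq:local},
\begin{equation}\label{eq:L}
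 \cL_\chi|_{Y^\bullet}=I_\chi\cO_{Y^\bullet}\qquad\text{for dominant }\chi .
\end{equation}

\begin{Theorem}\label{thm:pic}
The map $\chi\mapsto\sD_\chi$ induces an isomorphism $H^1(Q,\ZZ)\cong\Cl Y$.
Every $\sD_\chi$ is Cartier, so $Y$ is locally factorial and $\Pic Y=\Cl Y$.
\end{Theorem}

\begin{proof}
Consider the prime divisors of $Y$ outside the open subset $\Spec\cB$. By
flatness, each of them dominates the image of a generalized root hyperplane. The
hyperplanes belonging to one parallel class $e_1,\dots,e_k$ form a single
$W$-orbit. In the corresponding local model the preimage of $\Spec\cB$ is $X_0$,
as both are the nonvanishing locus of $1\in I_\vk$. So the prime divisors in
question over these hyperplanes are the closures of the images of
$D_1,\dots,D_k$. There are none over a root hyperplane with $k=0$.

By Lemma~\ref{lem:model}(b), the multiplicity of $\sD_{\omega_{e_j}}$ along $D_l$
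is $0$ for $l\le k-j$ and $1$ for $l=k-j+1$. Hence the images of the $D_l$ are
distinct, and the matrix of multiplicities is unitriangular after reordering. The
divisor $\sD_{\omega_{e_j}}$ has no components over other hyperplanes. Thus
$\chi\mapsto\sD_\chi$ is an isomorphism from $\ZZ^{Q_1}$ onto the group of Weil
divisors supported outside $\Spec\cB$.

By \eqref{eq:units}, $\Cl Y$ is the quotient of this group by the divisors of the
$u^\eta$. The coweight $\partial\eta$ is dominant, and \eqref{eq:shift} and
\eqref{eq:L} give $\operatorname{div}(u^\eta)=\sD_{\partial\eta}$. This proves
the first assertion.

For $\chi\in\overline C$ the sheaf $I_\chi\cO_Y$ is invertible by
Corollary~\ref{cor:blow}. By \eqref{eq:L} and normality it equals $\cL_\chi$.
Finally, the lattice points of $\overline C$ generate $\ZZ^{Q_1}$.
\end{proof}

\subsection{Sections via homology groups of fibers}

\begin{Theorem}\label{thm:sections}
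\leavevmode
\begin{enumerate}
\item If $\chi$ is dominant, then $\Gamma(Y,\cL_\chi)=I_\chi$ inside $\CC(X)$.
\item $\cL_\chi$ is globally generated outside a subset of codimension at least
$2$ if and only if $\chi$ is dominant.
\item $\cL_\chi$ is nef over $X$ if and only if $\chi\in\overline C$. In this
case it is globally generated and $H^n(Y,\cL_\chi)=0$ for $n>0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Since $Y\to X$ is proper, a section of $I_\chi\cO_Y$ lies in $I_\chi V$ for
every valuation ring $V\supset\CC[X]$ of $\CC(X)$. So it is integral over
$I_\chi$. By Proposition~\ref{prop:normal}(a), the direct image of $I_\chi\cO_Y$
on $X$ is $I_\chi$. Therefore
\[
 \Gamma(Y,\cL_\chi)=\Gamma(Y^\bullet,I_\chi\cO_Y)=\Gamma(X^\bullet,I_\chi)=I_\chi ,
\]
where the last equality holds because $I_\chi$ is free over $\CC[\ft]^W$.

(b) For dominant $\chi$ use \eqref{eq:L}. For the converse, note that the curves
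of Lemma~\ref{lem:model}(c) give complete curves in $Y$ which sweep out dense
subsets of divisors. The degrees of $\cL_\chi$ on them are the differences
$\chi_{e_j}-\chi_{e_{j+1}}$ ($j<k$) and, for a class of loops, $\chi_{e_k}$. If
the base locus contains no divisor, all these degrees are nonnegative.

(c) If $\chi\in\overline C$, then $\cL_\chi=I_\chi\cO_Y$ is globally generated,
hence nef. By Proposition~\ref{prop:normal}(b), $Y$ has canonical singularities
and $K_Y=0$. As $Y\to X$ is birational and $X$ is affine, the relative
Kawamata--Viehweg theorem \cite[Theorem~1-2-5]{KMM} gives the vanishing.

Now let $\cL_\chi$ be nef. The curves in (b) show that $\chi$ is dominant.
Suppose that $\chi\notin\overline C$. For large $n$, some $c\in\Phi$ separates
$\chi'=\vk+n\chi$ from $\vk$. Both $\cL_\vk$ and $\cL_{\chi'}$ are ample. Serre
vanishing for the ideal of the diagonal in $Y\times Y$ shows that
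\[
 \Gamma(Y,\cL_{a\vk})\otimes\Gamma(Y,\cL_{a\chi'})\longrightarrow
 \Gamma(Y,\cL_{a\vk+a\chi'})
\]
is surjective for large $a$. By (a), this contradicts Theorem~\ref{thm:mult}.
\end{proof}

\section{Singularities of the partial resolution}\label{sec:sing}

\subsection{Quivers without loops or multiple edges}
We first need a statement about the unresolved Coulomb branch. The reduction to a
local theory in its proof is of the same kind as in Webster's study of leaves
\cite{Web}. The bracket computed below is the classical limit of a relation in
the shifted Yangian \cite[Appendix~B]{blowup}.

\begin{Proposition}\label{prop:simple}
Suppose that the graph of $Q$ has no loops or multiple edges, and that
$X=\cM_C(Q,\bv)$ is singular. Then $q(\gamma)\le0$ for some dimension vector
$0\ne\gamma\le\bv$, and $\Sing X$ has codimension at least $3$.
\end{Proposition}

\begin{proof}
Let $Z$ be a component of $\Sing X$. Let $t\in\ft$ lie under a general point of
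$Z$, so that it is on as few generalized root hyperplanes as possible. By
\eqref{eq:loc}, $Z$ gives a component of the singular locus of the local theory
at $(t,0)$, of the same codimension. By the choice of $t$, all generalized roots
of the local theory vanish on the image of this component. The local Coulomb
branch is a product of varieties $\cM_C(Q,\gamma)$, where $\gamma\le\bv$ has
connected support. A component of the singular locus of a product comes from one
factor. So we may assume that $\bv$ has connected support and that $Z$ lies over
the line where all $w_{i,r}$ are equal. The support has at least two vertices,
since $\Spec\cB$ is smooth.

The ideal of $Z$ is preserved by all derivations \cite{Sei}. For $i,j$ in the
support it contains
\[
 \ell_{ij}=\frac1{\bv_i}\sum_rw_{i,r}-\frac1{\bv_j}\sum_sw_{j,s}.
\]
If $f$ has degree $\beta$, then
$\{\ell_{ij},f\}=(\beta_i/\bv_i-\beta_j/\bv_j)f$. So every homogeneous function
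whose degree is not proportional to $\bv$ vanishes on $Z$.

Suppose that $q(\bv)>0$. Then $a=(\bv,\epsilon_i)-1\ge0$ for some $i$ in the
support. Put $P^+=z^a\prod_{i\to j}A_j(z)$ and $P^-=\prod_{j\to i}A_j(z)$, where
$A_j(z)=\prod_s(z-w_{j,s})$. The minuscule elements
\[
 f^\pm=\sum_rf^\pm_ru_{i,r}^{\pm1},\qquad
 f_r^\pm=\frac{P^\pm(w_{i,r})}{\prod_{s\ne r}(w_{i,r}-w_{i,s})},
\]
have degrees $\pm\epsilon_i$. Hence they vanish on $Z$, and so does their
bracket. The coefficient of $u_{i,r}u_{i,s}^{-1}$ in $\{f^+,f^-\}$ for $r\ne s$
is
\[
 -f_s^-\frac{\partial f_r^+}{\partial w_{i,s}}
 -f_r^+\frac{\partial f_s^-}{\partial w_{i,r}}
 =-f_r^+f_s^-\Bigl(\frac1{w_{i,r}-w_{i,s}}+\frac1{w_{i,s}-w_{i,r}}\Bigr)=0 .
\]
As $P^+P^-$ is monic of degree $2\bv_i-1$, we get
\[
 \{f^+,f^-\}=-\sum_r\frac{\partial(f_r^+f_r^-)}{\partial w_{i,r}}
 =-\sum_r\Res_{z=w_{i,r}}\frac{P^+(z)P^-(z)}{A_i(z)^2}=-1 .
\]
This is a contradiction, so $q(\bv)\le0$.

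By flatness $Z$ has codimension at least $|\bv|-1$, which suffices if
$|\bv|\ge4$. Otherwise $q(\bv)\le0$ forces a triangle with $\bv=(1,1,1)$. Then
$Z$ consists of neutral points over a line, so $\dim Z\le2$ by \eqref{eq:gen},
while $\dim X=6$.
\end{proof}

\begin{Lemma}\label{lem:delta}
Let $\Sigma$ be a quiver of affine type $A_n$ $(n\ge2)$, $D$ or $E$. Then
$\cM_C(\Sigma,\delta)$ has a singular neutral point over $0$.
\end{Lemma}

\begin{proof}
Treat the affine vertex as a framing. By Remark~\ref{rem:framed} and
\cite[Theorem~3.10]{blowup}, the variety is $\CC\times\CC^\times$ times the slice
at $0$ in the Schubert variety of the highest root. This slice is the closure of
the minimal nilpotent orbit, and has exactly one singular point $o$. The point
$o$ is fixed by all automorphisms, so it is fixed by the torus $\TT$ of the framed
theory. It lies over $0$, being also fixed by the $\CC^\times$-action coming from
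the homological grading. The point $(0,1,o)$ has the required properties.
\end{proof}

\subsection{Deformation}
We return to an arbitrary quiver, and let $\vk\ne0$ be dominant. Let $\cY$ be the
restriction of $\Proj\bigoplus_n\tilde I_{n\vk}$ to the line $m=\sigma\vk$,
$\sigma\in\CC$. It is projective over $\cX$ and flat over $\CC$. Denote its
fibers by $\cY_\sigma$, so that $\cY_0=\cM_C^\vk$. Part (a) below is an
elementary analog of Namikawa's local triviality theorem for Poisson deformations
\cite{Nflop}.

\begin{Lemma}\label{lem:def}
\leavevmode
\begin{enumerate}
\item $\Sing\cY=\bigcup_\sigma\Sing\cY_\sigma$. If $\cY_0$ is singular, then some
$\cY_\sigma$ with $\sigma\ne0$ is singular and satisfies
$\dim\Sing\cY_\sigma\ge\dim\Sing\cY_0$.
\item Let $\sigma\ne0$ and $p=(t,\sigma\vk)$. Then $\cY_\sigma$ maps
isomorphically onto the fiber of $\cX$ over $\sigma\vk$. After the \'etale base
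change \eqref{eq:loc}, it is isomorphic to an open subset of
$\cM_C(Q^{\sigma\vk},\bv^p)$. This isomorphism respects the gradings and takes
the fiber over $t$ onto the fiber over $0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By Theorem~\ref{thm:mult}, the charts $\{f\ne0\}$ with
$f\in\tilde I_\vk\zeta^\vk$ cover $\Proj\bigoplus_n\tilde I_{n\vk}$. On such a
chart, $g\mapsto\{g,f\}/f$ is a derivation sending $m_e$ to $\vk_e$. It preserves
the ideal of the line $\CC\vk$, and induces a derivation on the chart of $\cY$
sending $\sigma$ to $1$.

By Zariski's lemma \cite[Lemma~4]{Zar}, if a derivation of a complete local ring
$S\supset\QQ$ sends a nonunit $x$ to a unit, then $S\cong(S/x)[[x]]$. So at each
point $\cY$ is formally the product of the fiber and a disc. This gives the first
assertion. It also shows that no component of $\Sing\cY$ lies in a fiber, which
gives the second.

(b) The function $\eta(i,b)=\lfloor\operatorname{Re}(b/\sigma)\rfloor$ on the
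vertices of $Q^{\sigma\vk}$ is a central coweight of $Z_G(t)$, and all weights of
$\bN^p$ vanish on $(\eta,\vk)$. Hence $u^\eta\zeta^\vk$ is a unit in the algebra
of the local theory, and the $\Proj$ equals $\Spec\tilde I^p_0$. The generalized
roots of the local theory satisfy $\phi(w,\sigma\vk)=\phi(w-t,0)$. So translation
by $t$ takes the generators \eqref{eq:gen} of the local theory at $m=\sigma\vk$
to those at $m=0$.
\end{proof}

\subsection{Terminality and smoothness}

\begin{Lemma}\label{lem:comb}
Let $\vk$ be generic. Then $Q^\vk$ has no loops or multiple edges, and the
following are equivalent.
\begin{enumerate}
\item Condition \eqref{eq:star} fails.
\item $q(\gamma)\le0$ for some nonzero $\bv$-bounded dimension vector $\gamma$ on
$Q^\vk$.
\item $Q^\vk$ has a full subquiver of affine type whose $\delta$ is
$\bv$-bounded.
\end{enumerate}
\end{Lemma}

\begin{proof}
A loop or a double edge gives a closed walk of length at most $2$ whose class is
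nonzero and orthogonal to $\vk$. The walk is $\bv$-bounded, because $\bv_i\ge2$
at vertices with loops. This is impossible for generic $\vk$.

(a)$\Rightarrow$(b). Let $\Sigma\subset Q^\ab$ violate \eqref{eq:star}. The map
$(i,b)\mapsto(i,\langle\vk,b\rangle)$ to $Q^\vk$ is injective on $\Sigma$.
Otherwise a simple path in $\Sigma$ between two vertices with the same image
would give an element of $\Phi$ orthogonal to $\vk$. Take for $\gamma$ the image
of $\delta$. Additional edges can only decrease $q$.

(b)$\Rightarrow$(c). Take $\gamma$ minimal. Its support is connected and
$|\gamma|\ge3$. For $a$ in the support we have
$1\le q(\gamma-\epsilon_a)=q(\gamma)-(\gamma,\epsilon_a)+1$, so
$(\gamma,\epsilon_a)\le q(\gamma)\le0$. Then
$2q(\gamma)=\sum_a\gamma_a(\gamma,\epsilon_a)\le|\gamma|\,q(\gamma)$. It follows
that $q(\gamma)=0$ and $(\gamma,\epsilon_a)=0$ for all $a$ in the support. Hence
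the support is an affine Dynkin diagram, and $\gamma=\delta$ by minimality.

(c)$\Rightarrow$(a). A tree lifts to $Q^\ab$. A cycle of affine type $A$ with
$\bv$-bounded $\delta$ has class zero, because $\vk$ is generic. So it lifts as
well.
\end{proof}

\begin{Theorem}\label{thm:sing}
Let $\vk$ be generic and dominant. Then $Y=\cM_C^\vk$ is terminal. It is smooth
if and only if \eqref{eq:star} holds.
\end{Theorem}

\begin{proof}
If $Q$ has no arrows, then $Y=\Spec\cB$ and there is nothing to prove. Otherwise
we may assume $\vk\ne0$ by \eqref{eq:shift}. Note that
$Q^{\sigma\vk}\cong Q^\vk$ for $\sigma\ne0$, and that every $\bv^p$ is
$\bv$-bounded.

Suppose that $Y$ is singular. By Lemma~\ref{lem:def} and
Proposition~\ref{prop:simple}, the codimension of $\Sing Y$ is at least $3$, and
Lemma~\ref{lem:comb}(b) holds. So \eqref{eq:star} fails. By Namikawa
\cite{Nnote}, the singular locus of a symplectic singularity has no component of
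codimension $3$, and the singularity is terminal if the codimension is at least
$4$. Thus $Y$ is terminal.

Suppose that \eqref{eq:star} fails, and let $\Sigma\subset Q^\vk$ be as in
Lemma~\ref{lem:comb}(c). By factorization we may replace $\bv$ by the projection
of $\delta$, provided we find a singular point over $0\in\ft/W$. There is now a
point $p=(t,\vk)$ with $\bv^p=\delta$. Let $Z\subset\cX$ be the image of
$\Sing\cY$, which is closed and $\TT$-stable. By Lemmas~\ref{lem:def}
and~\ref{lem:delta}, it has a neutral point over $\sigma p$ for each
$\sigma\ne0$. By Lemma~\ref{lem:spec} it has a point over $0$. By
Lemma~\ref{lem:def}(a), this is the image of a singular point of $\cY_0$.
\end{proof}

Together with Proposition~\ref{prop:normal} and Theorems~\ref{thm:mult},
\ref{thm:pic} and~\ref{thm:sections}, this proves parts (a)--(c) of
Theorem~\ref{thm:main}.

\section{Crepant partial resolutions}\label{sec:crep}

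\subsection{Classification}

\begin{Theorem}\label{thm:class}
Every projective crepant partial resolution of $X$ is isomorphic over $X$ to
$\cM_C^\chi$ for a dominant $\chi$. Two dominant coweights give varieties
isomorphic over $X$ if and only if they lie in the same face. The variety
$\cM_C^\chi$ is $\QQ$-factorial and terminal if and only if $\chi$ is generic.
\end{Theorem}

\begin{proof}
Let $Y'\to X$ be a projective crepant partial resolution, and let $Y=\cM_C^\vk$
with $\vk$ generic and dominant. Each prime divisor of $Y'$ has discrepancy zero
over $Y$. Since $Y$ is terminal, it is a divisor on $Y$.

Choose a very ample invertible subsheaf $\cL'\subset\CC(X)$ on $Y'$ and put
$J=\Gamma(Y',\cL')$. Let $\sD$ be the divisor on $Y$ whose coefficient at a prime
divisor $P$ is $-\min_{f\in J}\ord_P f$. By Theorem~\ref{thm:pic}, after
multiplying $\cL'$ by a rational function we have $\sD=\sD_\chi$ for some $\chi$.
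The sections in $J$ generate $\cL_\chi$ in codimension one, so $\chi$ is dominant
by Theorem~\ref{thm:sections}(b). As all prime divisors of $Y'$ appear on $Y$, we
have
\[
 J^n\subset\Gamma(Y,\cL_{n\chi})\subset\Gamma(Y',\cL'^{\,n}).
\]
The outer terms agree for large $n$, and the middle one is $I_{n\chi}$. Hence
$Y'\cong\cM_C^\chi$.

Coweights in one face give the same variety by Corollary~\ref{cor:blow}.
Conversely, suppose that $\cM_C^\chi\cong\cM_C^{\chi'}$ over $X$. Choose $\vk$ in
a dominant chamber $C$ with $\chi\in\overline C$, so that $Y$ maps to this
variety. By \eqref{eq:L}, the two ample bundles $\cO(1)$ pull back to $\cL_\chi$
and $\cL_{\chi'}$. So $\cL_{\chi'}$, $\cL_{n\chi-\chi'}$ and $\cL_{n\chi'-\chi}$
are nef for large $n$. By Theorem~\ref{thm:sections}(c) these three coweights lie
in $\overline C$. Hence every $c\in\Phi$ has the same sign on $\chi$ and $\chi'$.

If $\cM_C^\chi$ is terminal, the crepant morphism $Y\to\cM_C^\chi$ contracts no
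divisor. If $\cM_C^\chi$ is also $\QQ$-factorial, this projective morphism is an
isomorphism, so $\chi\in C$. The converse follows from Theorems~\ref{thm:pic}
and~\ref{thm:sing}.
\end{proof}

\subsection{Symplectic resolutions}
The Higgs branch $\cM_H$ is the affine Hamiltonian reduction of $\bN\oplus\bN^*$
by $G$ at level zero. It parametrizes semisimple modules of dimension $\bv$ over
the preprojective algebra of $Q$. A module maps to the origin if and only if it
is nilpotent.

\begin{Theorem}\label{thm:res}
The following are equivalent.
\begin{enumerate}
\item $X$ has a projective symplectic resolution.
\item Condition \eqref{eq:star} holds.
\item The origin is the only $G_F$-fixed point of $\cM_H$.
\end{enumerate}
In this case the projective symplectic resolutions are the $\cM_C^\vk$, one for
each chamber in the dominant cone.
\end{Theorem}

\begin{proof}
A symplectic resolution is crepant, $\QQ$-factorial and terminal. So
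Theorems~\ref{thm:class} and~\ref{thm:sing} give the equivalence of (a) and (b),
and the last assertion.

Let $\Sigma\subset Q^\ab$ violate \eqref{eq:star}. The Higgs branch of
$(\Sigma,\delta)$ is a Kleinian surface, so the preprojective algebra of $\Sigma$
has a module of dimension $\delta$ which is not nilpotent. Push it down to $Q$
and add vertex simple modules to reach dimension $\bv$. The result is not
nilpotent, and its $\ZZ^{Q_1}$-grading shows that its $G$-orbit is stable under
$G_F$. It gives a fixed point other than the origin.

Conversely, represent such a fixed point by a closed $G$-orbit. This orbit is
stable under $G_F$. For a generic $\vk$, a point of the orbit is therefore
annihilated by some $(t,\vk)\in\Lie\tilde G$. Taking the semisimple part and
conjugating, we may assume $t\in\ft$. The point is then a module over the
preprojective algebra of $Q^\vk$, and it is not nilpotent. So it has a simple
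subquotient $V$ that is not a vertex simple module. For each vertex $a$, the
preprojective relation gives a complex
$V_a\to\bigoplus_{b}V_b\to V_a$, where $b$ runs over the neighbors of $a$. By
simplicity the first map is injective and the second is surjective. Hence
$\gamma=\dim V$ satisfies $(\gamma,\epsilon_a)\le0$ for all $a$, and
$q(\gamma)\le0$. By Lemma~\ref{lem:comb}, \eqref{eq:star} fails.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Examples}
In a framed theory, a $\bv$-bounded closed walk passes through $\infty$ at most
once. If it enters and leaves by different edges, its class is nonzero. So a
subgraph of affine type $A$ violating \eqref{eq:star} has no vertex over
$\infty$.

Let $Q$ be a connected $ADE$ quiver with all $\bv_i>0$, and a framing with
$N=\sum\bw_i\ge1$. Then $\Pic Y\cong\ZZ^N/\ZZ$, and $\Phi$ gives the braid
arrangement. The dominant faces, hence the projective crepant partial
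resolutions, correspond to the ways of writing $\bw$ as an ordered sum of nonzero
dimension vectors. There are $N!/\prod_i\bw_i!$ projective $\QQ$-factorial
terminalizations, namely the convolution diagrams of \cite[\S5]{line}. They are
singular exactly when $Q$ has a subdiagram of type $D$ or $E$ whose highest root
is at most $\bv$ and whose affine vertex would be attached at a vertex with
$\bw_i>0$. For dominant slices the existence of resolutions was studied in
\cite{KWWY}.

Let $Q$ have one vertex and one loop, with $\bv=n\ge2$ and framing $\bw$. Denote
the loop coordinate by $\vk_*$ and the framing coordinates by $\vk_s$. The
hyperplanes are $\vk_*=0$ and $\vk_s-\vk_{s'}+a\vk_*=0$ for $s\ne s'$ and
$|a|<n$. For $\bw=1$, Theorem~\ref{thm:mult} and \cite[\S3]{line} give back the
fact, known from the work of Haiman \cite{Hai}, that the section ring of the
determinant bundle on the Hilbert scheme of points in the plane is generated in
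degree one.

Let $Q$ have one vertex and $g\ge2$ loops, with $\bv=n\ge2$ and any framing. Away
from $\infty$, the components of $Q^\ab$ are copies of the grid $\ZZ^g$, whose
shortest cycles are squares. Affine types $D$ and $E$ have $|\delta|\ge6$, so
they require $n\ge5$. Hence $\cM_C$ has a projective symplectic resolution if and
only if $n\le3$. For $n=2$ and $\bw=1$ such a resolution was found by Finkelberg
and Goncharov \cite{FG}.

\begin{thebibliography}{KWWY14}

\bibitem[Bel23]{Bel}
G.~Bellamy, \emph{Coulomb branches have symplectic singularities},
Lett. Math. Phys. \textbf{113} (2023).

\bibitem[BCS22]{BCS}
G.~Bellamy, A.~Craw, and T.~Schedler, \emph{Birational geometry of quiver
varieties and other GIT quotients}, arXiv:2212.09623.

\bibitem[BS21]{BS}
G.~Bellamy and T.~Schedler, \emph{Symplectic resolutions of quiver varieties},
Selecta Math. (N.S.) \textbf{27} (2021).

\bibitem[BFN18a]{main}
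A.~Braverman, M.~Finkelberg, and H.~Nakajima, \emph{Towards a mathematical
definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories,
II}, Adv. Theor. Math. Phys. \textbf{22} (2018), 1071--1147.

\bibitem[BFN18b]{line}
\bysame, \emph{Line bundles on Coulomb branches}, arXiv:1805.11826.

\bibitem[BFN19]{blowup}
\bysame, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and
slices in the affine Grassmannian}, Adv. Theor. Math. Phys. \textbf{23} (2019),
75--166, with two appendices by the authors, J.~Kamnitzer, R.~Kodera, B.~Webster
and A.~Weekes.

\bibitem[BDGH16]{BDGH}
M.~Bullimore, T.~Dimofte, D.~Gaiotto, and J.~Hilburn, \emph{Boundaries, mirror
symmetry, and symplectic duality in $3d$ $\mathcal N=4$ gauge theory},
J. High Energy Phys. (2016), no.~10, 108.

\bibitem[CB01]{CB}
W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of
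quivers}, Compositio Math. \textbf{126} (2001), 257--293.

\bibitem[FG19]{FG}
M.~Finkelberg and E.~Goncharov, \emph{Coulomb branch of a multiloop quiver gauge
theory}, Funct. Anal. Appl. \textbf{53} (2019).

\bibitem[Hai01]{Hai}
M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity
conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem[KWWY14]{KWWY}
J.~Kamnitzer, B.~Webster, A.~Weekes, and O.~Yacobi, \emph{Yangians and
quantizations of slices in the affine Grassmannian}, Algebra Number Theory
\textbf{8} (2014), 857--893.

\bibitem[KMM87]{KMM}
Y.~Kawamata, K.~Matsuda, and K.~Matsuki, \emph{Introduction to the minimal model
problem}, Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.

\bibitem[Nam01]{Nnote}
Y.~Namikawa, \emph{A note on symplectic singularities}, arXiv:math/0101028.

\bibitem[Nam08]{Nflop}
\bysame, \emph{Flops and Poisson deformations of symplectic varieties},
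Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 259--314.

\bibitem[Nam15]{Nbir}
\bysame, \emph{Poisson deformations and birational geometry},
J. Math. Sci. Univ. Tokyo \textbf{22} (2015), 339--359.

\bibitem[Sei67]{Sei}
A.~Seidenberg, \emph{Differential ideals in rings of finitely generated type},
Amer. J. Math. \textbf{89} (1967), 22--42.

\bibitem[Tel21]{Tel}
C.~Teleman, \emph{The r\^ole of Coulomb branches in 2D gauge theory},
J. Eur. Math. Soc. \textbf{23} (2021), 3497--3520.

\bibitem[Web26]{Web}
B.~Webster, \emph{On the geometry of Coulomb branches}, arXiv:2607.15177.

\bibitem[Wee19]{Wgen}
A.~Weekes, \emph{Generators for Coulomb branches of quiver gauge theories},
arXiv:1903.07734.

\bibitem[Wee22]{Wsing}
\bysame, \emph{Quiver gauge theories and symplectic singularities},
Adv. Math. \textbf{396} (2022), arXiv:2005.01702.

\bibitem[Zar65]{Zar}
O.~Zariski, \emph{Studies in equisingularity I}, Amer. J. Math. \textbf{87}
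(1965), 507--536.

\end{thebibliography}

\end{document}
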